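# Unsatisfiable k-CNF formulas with few occurrences per variable: a proof by counting rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoory and Szeider proved that there are unsatisfiable $k$-CNF formulas in which every variable occurs $O(2^k\log k/k)$ times. We prove the stronger bound $2^{k+3}/(k+2)$, for every $k$, using one replacement rule and one injection. A separate variant of the rule gives a one-page proof of the asymptotically optimal bound of Gebauer, Szabó and Tardos, with a smaller error term.

## 1. Introduction

A *$k$-clause* is a disjunction of literals on exactly $k$ distinct variables. A *$k$-CNF formula* is a conjunction of $k$-clauses. Let $f(k)$ be the largest $s$ such that every $k$-CNF formula in which each variable occurs in at most $s$ clauses is satisfiable.

### Previous results

Kratochvíl, Savický and Tuza [6] deduced $f(k)\ge\lfloor 2^k/(ek)\rfloor$ from the Lovász Local Lemma. Savický and Sgall [7] proved $f(k)=O(2^k/k^{\alpha})$, where $\alpha=\log_3 4-1$. The main theorem of Hoory and Szeider [5] is $f(k)=O(2^k\log k/k)$. Its explicit form is

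$$f(k)\le \frac{8\cdot 2^k\ln k}{k}\qquad(k\ge2). \tag{1}$$

Gebauer [1] removed the logarithm, so $f(k)=\Theta(2^k/k)$. The best previous asymptotic result I know is due to Gebauer, Szabó and Tardos [2]:

$$\left\lfloor\frac{2^{k+1}}{e(k+1)}\right\rfloor\le f(k)\le\left(\frac2e+O\Big(\frac1{\sqrt k}\Big)\right)\frac{2^k}{k}. \tag{2}$$

### What is new

The main contribution is a simpler proof of the following theorem.

**Theorem 1.** *For every $k\ge1$ there is an unsatisfiable $k$-CNF formula in which every variable occurs in at most $2^{k+3}/(k+2)$ clauses.*

Since $\ln k\ge k/(k+2)$ for $k\ge2$, this implies (1) for all $k\ge 2$, including its constant. The bound in Theorem 1 also follows from Gebauer's work; what is new is the proof.

The simplest earlier proof I know is Gebauer's [1, §3.1 of the arXiv version], which is itself short. It divides the leaves of a complete binary tree into intervals whose length is a power of two of order $k$, and attaches trees of graded heights to each interval. It then bounds the number of leaves near each node by a three-case induction on depth, and translates the tree into a formula.

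The proof in Section 2 works directly with clauses. It needs no auxiliary tree, no tuned parameter, no rounding, and no sum or recurrence. Its only estimate is that there are $2^{k+2}$ binary words of length $k+2$.

The method also reaches the optimal constant.

**Theorem 2.** *For all integers $t\ge1$ and $k\ge4t$,*

$$f(k)<2^k\left(\frac{2}{e(k-4t+1)}+\frac{3}{2^t}\right).$$

*In particular, taking $t=\lceil2\log_2k\rceil$ for large $k$,*

$$f(k)\le\left(\frac2e+O\Big(\frac{\log k}{k}\Big)\right)\frac{2^k}{k}.$$

This improves the error term in (2), whose upper bound was obtained by discretizing the solution of a differential equation. To my knowledge the improvement is new. The two proofs below are independent of each other and use no cited result.

We identify true with $1$ and false with $0$. A clause is *short* if it has fewer than $k$ literals.

## 2. Proof of Theorem 1

Start with the unsatisfiable formula consisting of the empty clause. As long as the formula has a short clause $C$, apply the following rule to it.

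**The rule.** Let $\ell<k$ be the length of $C$. Take an array of new variables with $k-\ell$ rows and $\ell+1$ columns. Given an assignment with a $1$ in every row, *scan* the array: read the rows in order, each from the left up to and including its first $1$, and stop once $k-\ell$ bits have been read. The word read belongs to

$$W_\ell=\{w\in\{0,1\}^{k-\ell}: w\text{ does not contain }\ell+1\text{ consecutive zeros}\}.$$

Each $w\in W_\ell$ determines the $k-\ell$ distinct variables visited by a scan that reads $w$. Let $D_w$ be the clause on these variables that is false exactly when they spell $w$. Replace $C$ by

- the *row clauses*, each the disjunction of the $\ell+1$ variables of one row, and
- the $k$-clauses $C\vee D_w$ for $w\in W_\ell$.

**The result is unsatisfiable.** If an assignment satisfies the row clauses, its scan reads some $w\in W_\ell$, and then $D_w$ is false. So the new clauses imply $C$, and the formula stays unsatisfiable. Each step replaces a short clause by finitely many longer clauses of length at most $k$. Hence the process ends with a $k$-CNF formula.

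**Each $W_\ell$ has at most $d:=2^{k+2}/(k+2)$ elements.** For $w\in W_\ell$, write the $k+2$ bits of

$$w\,0^{\ell+1}\,1$$

around a circle. The pattern $0^{\ell+1}1$ appears exactly once on this circle. So from any rotation of the word we can recover both the amount of rotation and $w$. Hence $(k+2)\,|W_\ell|\le2^{k+2}$.

**Each variable occurs at most $2d$ times.** When a variable is created, it lies in at most $d$ clauses $C\vee D_w$, which are never changed, and in one row clause. If that row clause is short, it is later replaced. At most $d$ of its replacements contain the variable, and these have length $k$, so they are never changed either. Since $d\ge1$, the total is at most $2d=2^{k+3}/(k+2)$. ∎

**Example.** For $k=4$ and $\ell=1$, the row clauses are $a_1\vee a_2$, $\;b_1\vee b_2$ and $c_1\vee c_2$. We have $W_1=\{010,011,101,110,111\}$. For instance,

$$D_{010}=a_1\vee\bar a_2\vee b_1,\qquad D_{111}=\bar a_1\vee\bar b_1\vee\bar c_1.$$

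Thus $C$ appears in five clauses, whereas padding it with three new variables in all possible ways would take eight.

**Sources of the ideas.** Hoory and Szeider [5] also lengthen short clauses one literal at a time, using positive clauses on disjoint blocks of new variables. Their construction uses whole blocks, while our scan leaves a block at its first $1$. Counting rotations is the classical way to bound the size of a comma-free code (Golomb, Gordon and Welch [4]). Marking a position by a pattern that occurs nowhere else is the idea of Gilbert's synchronizing codes [3].

## 3. The optimal constant: proof of Theorem 2

We again replace short clauses repeatedly. This time all nonempty short clauses have the same length, and a decreasing label measures progress. The array is replaced by a binary tree, whose paths are encoded as clauses as in [1, 2].

Put

$$q=2^t,\qquad \ell=2t,\qquad n=k-2\ell+1,\qquad c_m=2^{k-\ell}\Big(1-\frac mq\Big)^n\quad(0\le m\le q).$$

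Since $n\ge1$, we have $c_0\ge c_1\ge\dots\ge c_q=0$.

**Lemma.** *For each $m\in\{0,\dots,q\}$, one can mark some binary words with lengths in $[\ell,k-\ell]$, and none if $m=0$, so that the following hold.*

(a) *At most $c_m$ words of length $k-\ell$ have no marked prefix, where a word counts as its own prefix. Call these words survivors.*

(b) *For every word $u$, fewer than $(2m+1)q$ marked words have the form $uv$ with $1\le|v|\le\ell$.*

*Proof.* Treat the $n$ lengths $h=\ell,\dots,k-\ell$ in increasing order. Call a word of length $h$ *alive* if none of its proper prefixes is marked. Divide the words of length $h$ into $q$ classes according to their last $t$ bits. Mark all words in the $m$ classes that contain the most alive words, breaking ties arbitrarily. At each of the $n$ lengths this marks at least an $m/q$ fraction of the alive words, which proves (a).

For (b), the number of marked words $uv$ with $|v|=j$ is at most $2^j$. If $j\ge t$, it is at most $m2^{j-t}$, since only $m$ endings are allowed. The total is therefore at most

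$$\sum_{j=1}^{t-1}2^j+\sum_{j=t}^{2t}m2^{j-t}<q+2mq. \qquad ∎$$

Start with the empty clause and give it the label $q$. As long as there is a short clause $C$, apply the following rule to it.

**The rule.** Let $m$ be the label of $C$, and take the marking that the lemma gives for $m$. Introduce a new variable $x_u$ for every binary word $u$ of length less than $k-\ell$. For a word $w$ of length at most $k-\ell$, let $D_w$ be the clause with $|w|$ literals whose $i$-th literal says

$$x_{w_1\cdots w_{i-1}}\ne w_i.$$

If $|w|\ge\ell$, let $E_w$ consist of the last $\ell$ literals of $D_w$. Replace $C$ by

- the short clauses $E_w$ for all marked $w$, each with label $m-1$, and
- the clauses $C\vee D_w$ for all survivors $w$.

In the first step there are no survivors, because $c_q=0$. In every later step $C$ has length $\ell$, so $C\vee D_w$ is a $k$-clause. Labels decrease, and a clause with label $0$ produces no short clause. Hence the process ends with a $k$-CNF formula.

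**The result is unsatisfiable.** An assignment determines a word $w$ of length $k-\ell$ through the recursion $w_i=x_{w_1\cdots w_{i-1}}$. It falsifies $D_w$, and it falsifies $E_{w'}$ for every marked prefix $w'$ of $w$. So if it satisfies all the new clauses, then $w$ is a survivor and $C$ is true. The new clauses therefore imply $C$, and the formula stays unsatisfiable.

**Counting occurrences.** Consider a variable $x_u$ created when replacing a clause with label $m\ge1$. By (a), it lies in at most $c_m\le c_{m-1}$ clauses $C\vee D_w$. It lies in $E_w$ only if $w=uv$ with $1\le|v|\le\ell$. So by (b), it lies in at most $(2m+1)q-1$ short clauses.

When one of these short clauses is replaced, at most $c_{m-1}$ of the replacements contain $x_u$, and all of those have length $k$. Thus $x_u$ occurs in the final formula at most

$$(2m+1)\,q\,c_{m-1}$$

times. A variable created at label $0$ occurs at most $c_0$ times, which is less than this bound for $m=1$.

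Finally, put $p=(m-1)/q$. Since $2^\ell=q^2$ and $p(1-p)^n\le pe^{-pn}\le 1/(en)$, we obtain

$$(2m+1)\,q\,c_{m-1}=2^k\Big(2p+\frac3q\Big)(1-p)^n\le2^k\Big(\frac2{en}+\frac3q\Big).$$

We have built an unsatisfiable $k$-CNF formula with at most this many occurrences per variable. Substituting $n=k-4t+1$ and $q=2^t$ proves Theorem 2. ∎
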